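\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
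\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\spec}{sp}

\begin{document}
\title[Noncommutative localizations]{Noncommutative localizations of Noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated Noetherian complex algebra with a resolution by free bimodules of finite rank. We construct a noncommutative analytic space on the set of finite-dimensional irreducible representations of $A$. Its global sections form the envelope of $A$ in the class of Banach PI-algebras. We prove that this envelope is a localization in the sense of J.~L.~Taylor if and only if all Ext groups between finite-dimensional $A$-modules can be computed within the category of finite-dimensional modules. In that case the envelope is an absolute localization, the sections over every convex Stein subset form a localization, and a joint spectrum decides which Banach modules admit a functional calculus over that subset. In particular, the Arens--Michael envelope of every finitely generated Noetherian PI-algebra is an absolute localization.
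\end{abstract}
\maketitle

\section{Introduction}

J.~L.~Taylor \cite{Tay2} proposed to base the function theory of noncommuting variables on a homological notion. A homomorphism from a base algebra $A$ to a Fr\'echet algebra $\F$ is a \emph{localization} if it preserves Hochschild homology with coefficients in Fr\'echet $\F$-bimodules. The model is $\C[z_1,\dots,z_n]\to\cO(U)$ for a domain of holomorphy $U$. For a given $A$, Taylor's program asks for localizations that play the role of the algebras $\cO(U)$, and for a spectrum that tells to which of them a Banach $A$-module extends.

A.~Dosi \cite{DLoc,DFr} gave this program a geometric form. One chooses an envelope of $A$, regarded as an algebra of entire functions. One then looks for a presheaf of Fr\'echet algebras on its irreducible Banach representations whose global sections are the envelope and whose local sections are localizations of $A$. The choice of O.~Yu.~Aristov's PI-envelope \cite{ArPI}, which is universal for homomorphisms into Banach algebras with a polynomial identity, leads to the \emph{formal geometry} of $A$.

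The commutative theory is well understood, including open embeddings of singular Stein spaces \cite{AP,BBK}. Noncommutative results have been obtained one class of algebras at a time. Dosi constructed the formal geometry of a nilpotent Lie algebra, with its localizations and functional calculus \cite{DAC,DJOT}. A.~Yu.~Pirkovskii treated the Arens--Michael envelopes of many Ore extensions \cite{Pir}. Aristov proved that the Arens--Michael envelope of $U(\mathfrak g)$ is a localization exactly for solvable $\mathfrak g$ \cite{ArSol}, and he treated the PI-envelopes attached to complex Lie groups and Lie algebras in \cite{ArFun}. For the contractive quantum plane, Dosi \cite{DLoc} proved the localization property over Runge $q$-open sets by a detailed computation with the Koszul resolution. The functional calculus framework of \cite{DFr} is general, but it takes the geometry as given.

In this paper we construct the formal geometry of an arbitrary finitely generated Noetherian algebra $A$. Let $\X$ be the set of its finite-dimensional simple modules, of all dimensions. Nonsplit extensions generate a preorder on $\X$. To each open set $U\subseteq\X$ that is convex for this preorder we attach a nuclear Arens--Michael--Fr\'echet algebra $\F(U)$, and $\F(\X)$ is the PI-envelope of $A$. Following Serre's terminology for groups \cite[I.2.6]{Ser}, call $A$ \emph{good} if every Ext class of positive degree between finite-dimensional modules is killed by an embedding into a finite-dimensional module.

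Suppose that $A$ has a resolution by free bimodules of finite rank, as it does when $A\otimes A^{op}$ is Noetherian. Our main result (Theorem \ref{thMain}) is the equivalence of the following conditions:
\begin{itemize}
\item $A$ is good;
\item the PI-envelope of $A$ is a localization;
\item the PI-envelope of $A$ is an absolute localization;
\item $A\to\F(U)$ is a localization for every convex Stein set $U$.
\end{itemize}
They hold for all finitely generated Noetherian PI-algebras, where the PI-envelope is the full Arens--Michael envelope. They also hold for group algebras of polycyclic-by-finite groups, enveloping algebras of solvable Lie algebras, quantum affine spaces, quantum nilpotent algebras, and the quantum groups $\cO_q(G)$. No bound on the global dimension is needed. For the contractive quantum plane, $\F$ coincides with the sheaf of \cite{DLoc} on $q$-open sets.

The proof has two main steps. First, we exhibit each PI quotient of $A$ as an iterated fibered product of algebras that are finite over commutative rings. This filters $\F(U)$ by spaces of sections of coherent sheaves (Theorem \ref{thDec}). Second, we show that inserting a third copy of $\F(U)$ in the middle of the derived tensor square of $\F(U)$ over $A$ does not change its homology. Convexity is exactly suited to this three-term statement, and a retraction then gives the localization property.

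Finally, in Section \ref{secSp} we solve the functional calculus problem for these algebras. For a good $A$, a Banach module $X$ extends to $\F(U)$ if and only if $A$ acts through a PI quotient and a certain spectrum $\spec(X)$ lies in $U$ (Theorem \ref{thCalc}). This spectrum is built from the Taylor spectra of $X$ and $X^*$. Four auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}

Algebras are complex and unital, \emph{affine} means finitely generated, and \emph{Noetherian} means left and right Noetherian. Throughout, $A$ is an affine Noetherian algebra and $A^e=A\otimes A^{op}$.

\subsection{Topological homology and localizations}\label{subTH}

We say that $A$ is of \emph{finite type} if it has a resolution $P\to A$, possibly infinite, by free bimodules of finite rank. We take $P_0=A\otimes A$. For a right Fr\'echet $A$-module $X$ and a left one $Z$, put
\[
[X,Z]=(X\ptn Z)\otimes_{A^e}P .
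\]
The terms of this complex are finite sums of copies of $X\ptn Z$, and its homology is $\Tor^A(X,Z)$. For complexes of modules we take total complexes. For a Fr\'echet bimodule $M$ we write $[X,M,Z]=[[X,M],Z]=[X,[M,Z]]$.

The product $\ptn$ preserves surjections of Fr\'echet spaces and commutes with limits of inverse sequences of surjections. It preserves a short exact sequence if either the fixed factor or the terms of the sequence are nuclear \cite[Appendix 1]{EP}.

An inverse sequence of vector spaces is \emph{pro-zero} if each term receives the zero map from some later term. This property passes to subobjects, quotients and extensions. We use the Mittag-Leffler theorem for inverse sequences of complexes with surjective connecting maps: pro-zero homology gives an exact limit, and termwise quasi-isomorphisms pass to the limit.

Let $A\to\F$ be a homomorphism into a nuclear Fr\'echet algebra. If the augmented complex
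\begin{equation}\label{eqAug}
[\F,\F]\overset{\pi}{\longrightarrow}\F\to0
\end{equation}
is exact, where $\pi$ is multiplication, then $A\to\F$ is a localization \cite[Proposition 1.6]{Tay2}. It is an \emph{absolute localization} if \eqref{eqAug} has a continuous linear contracting homotopy. A localization has the following two properties.
\begin{itemize}
\item[(L1)] The map $[\F,Z]\to Z$ is a quasi-isomorphism for every left Fr\'echet $\F$-module $Z$, and similarly for right modules.
\item[(L2)] There is at most one continuous unital $A$-bimodule map from $\F$ to a given Fr\'echet $A$-algebra, and such a map is multiplicative.
\end{itemize}
To see (L2), note that for two such maps the product $\phi_1(f)\phi_2(g)$ is $A$-balanced, and so depends only on $fg$.

\subsection{The ordered set $\X$}

Let $\X$ be the set of maximal ideals of finite codimension in $A$. A point $\lambda\in\X$ has a simple left module $S_\lambda$ and a simple right module $S_\lambda^*$. The \emph{support} $\supp V\subseteq\X$ of a finite-dimensional module $V$ is the set of annihilators of its composition factors. Let $\preceq$ be the reflexive and transitive relation generated by
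\[
\lambda\preceq\mu\quad\text{whenever}\quad\Ext^1_A(S_\lambda,S_\mu)\neq0 .
\]
The radical and socle series of a finite-dimensional left module $V$ show that each $\nu\in\supp V$ satisfies $\lambda\preceq\nu\preceq\mu$ for some $S_\lambda$ in the top and some $S_\mu$ in the socle of $V$.

\subsection{Families and charts}

Let $C$ be an affine commutative algebra, and let $Y=\Max C$ with its structure of a complex space. For a finite $C$-module $V$ and an open set $D\subseteq Y$, let $\Gamma(D,V)$ be the nuclear Fr\'echet space of sections of the associated coherent analytic sheaf. We use the following standard facts \cite{GR,EP}.

A section is determined by its Taylor expansions in the completions $\widehat V_t$, $t\in D$. Submodules of $V$ give closed subspaces. If $D$ is Stein, then $\Gamma(D,V)=\cO(D)\otimes_CV$, and this functor is exact. For Stein sets we also have
\[
\Gamma(D,V)\ptn\Gamma(D',V')=\Gamma(D\times D',V\otimes V').
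\]
If a $C$-module $V$ is finite over $C_0$ via a homomorphism $C_0\to C$, then its sections over $D_0\subseteq\Max C_0$ are its sections over the preimage of $D_0$ in $Y$.

A \emph{family} over $C$ is a finite $C$-module $V$ with a $C$-linear left or right action of $A$. Put $\supp_tV=\supp(V/\fm_tV)$. By the Artin--Rees lemma, every finite-dimensional subquotient of $V^m$ that is concentrated at $t$ has support in $\supp_tV$. Every family has a finite filtration whose factors are torsion-free families over domains $C/\mathfrak p$: take the submodule killed by a maximal associated prime, and continue with the quotient.

A \emph{chart} over $C$ is a quotient algebra $E$ of $C\otimes A$ that is finite over $C$. If $E$ acts faithfully on a family $V$, then $\supp_tE=\supp_tV$, because each of the two is a subquotient of a power of the other. For $U\subseteq\X$ put
\[
D(E,U)=\{t\in Y:\supp_tE\subseteq U\}.
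\]

\subsection{PI-algebras}\label{subPI}

We use the following results; see \cite[Chapter 13]{MR} and \cite{Row}. Tensor products of PI-algebras are PI (Regev). Every PI-algebra satisfies a power of a standard identity (Amitsur). Consequently the \emph{PI ideals} of $A$, that is, the ideals with PI quotient, have a cofinal descending sequence.

Let $R$ be an affine prime PI-algebra, and let $K$ be the fraction field of its center. Every nonzero ideal of $R$ meets the center nontrivially, and $KR$ is central simple over $K$. Moreover, there is a normal affine domain $C$ with fraction field $K$ such that
\begin{equation}\label{eqTr}
T=CR\ \text{ is finite over $C$ and has a nonzero ideal }\fc\subseteq R .
\end{equation}
This is the theorem on trace rings \cite[13.9]{MR}, after one normalizes the center of the trace ring and multiplies the common ideal by the conductor.

\section{The cells of a Noetherian algebra}

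In this section we define the Stein subsets of $\X$ and cut the PI quotients of $A$ into pieces on which a commutative algebra acts.

\subsection{Convex Stein subsets}

A chart $E$ is \emph{irreducible} if $C$ is a normal domain with fraction field $K$, the $C$-module $E$ is torsion-free, and $K\otimes_CE$ is central simple over $K$. For any chart, the completion $\widehat E_t$ is semiperfect. We write $e_\lambda$ for a primitive idempotent of $\widehat E_t$ belonging to $\lambda\in\supp_tE$.

\begin{lemma}\label{lemId}
If $e_\mu\widehat E_te_\lambda\neq0$, then $\lambda\preceq\mu$. If $E$ is irreducible, then $\lambda\preceq\mu$ for all $\lambda,\mu\in\supp_tE$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $S_\mu$ is a composition factor of $(E/\fm_tE)e_\lambda$. Since $A$ maps onto $E/\fm_tE$, this $A$-module has top $S_\lambda$. Hence $\lambda\preceq\mu$.

If $E$ is irreducible, then $\widehat C_t$ is a domain by Zariski's theorem on analytic normality, and $\widehat E_t$ is an order in a central simple algebra. Thus $\widehat E_t$ is prime, and all the spaces $e_\mu\widehat E_te_\lambda$ are nonzero.
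\end{proof}

\begin{definition}
A set $U\subseteq\X$ is \emph{convex} if $\lambda\preceq\nu\preceq\mu$ and $\lambda,\mu\in U$ imply $\nu\in U$. A convex set is \emph{open} (respectively, \emph{Stein}) if $D(E,U)$ is an open (respectively, Stein open) subset of $Y$ for every irreducible chart $E$.
\end{definition}

The whole of $\X$ is convex and Stein, and these properties pass to finite intersections. The preimage in $\X$ of a Stein open subset of the spectrum of an affine central subalgebra is convex and Stein. If all $S_\lambda$ are one-dimensional, then $\X$ is an affine variety and an irreducible chart is just a morphism $Y\to\X$. In that case a convex set that is open, or Stein, in the usual sense is so in our sense.

\begin{lemma}\label{lemOpen}
If $U$ is convex and open, then $D(E,U)$ is open for every chart $E$.
\end{lemma}

\begin{proof}
The set $D(E,U)$ is the intersection of the sets $D(E/\mathfrak p,U)$ over the finitely many minimal primes of $E$. So let $E$ be prime. Let $C'$ be the normalization of its center. Then $E'=C'E$ is an irreducible chart over $C'$. It contains $E$ and is a quotient of a power of $E$, so $\supp_tE$ is the union of the sets $\supp_{t'}E'$ with $t'$ over $t$. Hence the complement of $D(E,U)$ is the image of the complement of $D(E',U)$ under a finite map, and it is closed.
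\end{proof}

\subsection{Cells}

Let $R$ be a PI quotient of $A$. A \emph{cell} of $R$ is a nonzero ideal $G$ with the structure of a finite torsion-free module over a normal affine domain $C$, subject to two conditions. The action of $C$ commutes with left and right multiplication by $R$. The charts $E^l$ and $E^r$ defined by the left and right actions of $C\otimes A$ on $G$ are irreducible. We put
\[
l(t)=\supp_tE^l,\qquad r(t)=\supp_tE^r .
\]
These are the nonempty left and right supports of $G/\fm_tG$.

\begin{lemma}\label{lemCell}
Every nonzero ideal $J$ of $R$ contains a cell.
\end{lemma}

\begin{proof}
The algebra $R^e$ is affine and PI, and it is Noetherian by Lemma \ref{lemA1}. Choose a nonzero ideal $J_1\subseteq J$ whose annihilator in $R^e$ is maximal. The quotient $\Lambda$ of $R^e$ by this annihilator is prime, and its nonzero central elements act injectively on $J_1$. Apply \eqref{eqTr} to $\Lambda$ and put $G=\fc J_1$. This is a nonzero ideal of $R$ inside $J$ and a finitely generated $T$-submodule of $KJ_1$. Hence it is finite and torsion-free over $C$.

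The images $Q^l$ and $Q^r$ of $K\otimes R$ and $K\otimes R^{op}$ commute and generate the central simple algebra $K\Lambda$, which acts faithfully on $KG$. The radical of $Q^l$ generates a nilpotent ideal of $K\Lambda$, and the center of $Q^l$ is central in $K\Lambda$. Thus $Q^l$ is central simple over $K$, and so is $Q^r$.
\end{proof}

\begin{lemma}\label{lemEnv}
For a cell $G$ of $R$ there is a chart $E$ of $R$ over $C$ such that $R\to E$ maps $G$ bijectively and $C$-linearly onto an ideal of $E$, and
\begin{equation}\label{eqBetw}
\nu\preceq\lambda\preceq\mu\qquad\text{for all }\ \nu\in r(t),\ \lambda\in\supp_tE,\ \mu\in l(t).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $C\otimes G\to G$ is an ideal of $C\otimes R$. The quotient $B$ by this ideal is a Noetherian PI $C$-algebra that contains $G$ as an ideal. Choose a left ideal $L$ maximal with $L\cap G=0$. Then $G$ is essential in $B/L$, so $B/L$ is finite over $C$ by Lemma \ref{lemA2}. Its annihilator is an ideal that meets $G$ trivially and has a $C$-finite quotient. Enlarge this ideal to one that is maximal among the ideals meeting $G$ trivially, and let $E$ be the quotient.

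Every nonzero ideal of $E$ meets $G$. In particular, $E$ is torsion-free, and $KG$ contains the bimodule socle of $KE$. This socle is the two-sided annihilator of the radical, so in characteristic zero it commutes with field extensions. Extending scalars to the fraction field of $\widehat C_t$, we see that every nonzero ideal of $\widehat E_t$ meets $\widehat G_t$.

Apply this to the ideal generated by $e_\lambda$. There are primitive idempotents $e_\mu$, $e_\nu$ with
\[
e_\mu\widehat E_te_\lambda\widehat E_te_\nu\cap e_\mu\widehat G_te_\nu\neq0 .
\]
Then $\mu\in l(t)$, $\nu\in r(t)$, and $\nu\preceq\lambda\preceq\mu$ by Lemma \ref{lemId}. That lemma, applied to $E^l$ and $E^r$, gives \eqref{eqBetw} for all $\mu$ and $\nu$.
\end{proof}

The charts $E^l$ and $E^r$ are quotients of $E$. For a convex set $U$, \eqref{eqBetw} therefore gives
\begin{equation}\label{eqD}
D(E,U)=D(E^l,U)\cap D(E^r,U)=\{t:\ l(t)\text{ and }r(t)\text{ both meet }U\}.
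\end{equation}

\subsection{The chain of cells}

By Lemma \ref{lemCell} and the ascending chain condition, two nested PI ideals can be joined by a finite chain whose factors are cells. Refining a cofinal sequence of PI ideals, we obtain a chain
\[
A=I_0\supseteq I_1\supseteq I_2\supseteq\cdots
\]
of PI ideals such that every PI ideal contains some $I_k$, and each $G_k=I_{k-1}/I_k$ is a cell of $R_k=A/I_k$ or is zero. We fix such a chain, with the algebras $C_k$ and the charts $E_k$ of Lemma \ref{lemEnv}. If $G_k=0$, we take $C_k=E_k=0$. For algebras finite over their centers, filtrations in a similar spirit appear in \cite{KNS}.

\section{The formal geometry of a Noetherian algebra}

\subsection{Holomorphic functions}

The following definition adapts Taylor's view of a noncommutative function as a rule defined on matrix representations \cite{Tay3}. Let $U$ be convex and open. Put $\widetilde A_U=\varprojlim A/\fa$, where $\fa$ runs over the ideals of finite codimension with $\supp(A/\fa)\subseteq U$. For a chart $E$ and $t\in D(E,U)$, the map $A\to E$ extends continuously to $\widetilde A_U\to\widehat E_t$.

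\begin{definition}
The algebra $\F(U)$ consists of those $f\in\widetilde A_U$ such that, for every chart $E$, the images of $f$ in the completions $\widehat E_t$ are the Taylor expansions of a section $f_E\in\Gamma(D(E,U),E)$. It carries the weakest topology in which all the maps $f\mapsto f_E$ are continuous.
\end{definition}

This defines a presheaf of $A$-algebras on convex open sets, independent of any choices. For commutative $A$ it is the usual sheaf $\cO$. Let $\F_k(U)$ be the algebra defined in the same way with $R_k$ in place of $A$, using only those ideals $\fa$ and charts $E$ that factor through $R_k$. Each $A/\fa$ and each chart is a PI-algebra, so
\[
\F(U)=\varprojlim_k\F_k(U),\qquad \F_0(U)=0 .
\]

\subsection{The decomposition theorem}

Put $D_k=D(E_k,U)$. The next result extends the decomposition of the structure sheaf of the quantum plane used in \cite{DLoc}.

\begin{theorem}\label{thDec}
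For every convex open set $U$ the natural map
\begin{equation}\label{eqFib}
\F_k(U)\longrightarrow\Gamma(D_k,E_k)\underset{\Gamma(D_k,E_k/G_k)}{\times}\F_{k-1}(U)
\end{equation}
is a topological isomorphism. Hence $\F(U)$ is a nuclear Arens--Michael--Fr\'echet algebra, and each $\F_k(U)$ is PI. If $U$ is Stein, then $D_k$ is Stein and the sequence of Fr\'echet $A$-bimodules
\begin{equation}\label{eqSES}
0\to\Gamma(D_k,G_k)\to\F_k(U)\to\F_{k-1}(U)\to0
\end{equation}
is exact.
\end{theorem}

\begin{proof}
Drop the index $k$, and put $\overline R=R/G$ and $\overline E=E/G$.

\emph{Step 1: comparison of charts.} Let $E'$ be any chart of $R$, over $C'$, and put $D'=D(E',U)$. Write $R'=C'\otimes R$, $G'=C'\otimes G$ and $\fa=\ker(R'\to E')$. The $C'\otimes C$-module
\[
H=G'/(\fa G'+G'\fa)
\]
is a finitely generated $E'$-bimodule, so it is finite over $C'$. Let $\fj\subseteq C'\otimes C$ be its annihilator. Then $(C'\otimes C)/\fj$ is finite over $C'$.

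Suppose that $\fj$ vanishes at $(t',t)$, where $t'\in D'$. The fiber of $H$ at this point is a nonzero quotient of $G/\fm_tG$ and a bimodule over $E'/\fm_{t'}E'$. So $l(t)$ and $r(t)$ meet $U$, and $t\in D$ by \eqref{eqD}.

By the Artin--Rees lemma there is an $n$ with
\[
\fj^n(C'\otimes E)\cap G'\subseteq\fj G'\subseteq\fa .
\]
Put $E''=(C'\otimes E)/\fj^n(C'\otimes E)$. This algebra is finite over $C'$, and its support over $D'$ lies in $D'\times D$. Let $\fb=\ker(R'\to E'')$ and $\fc=G'+(\fa\cap\fb)$. Since $\fb\cap G'\subseteq\fa$, we have $\fb\cap\fc=\fa\cap\fb$. For $M=R'/(\fa\cap\fb)$ we thus obtain maps
\begin{equation}\label{eqM}
E'\twoheadleftarrow M\hookrightarrow E''\oplus R'/\fc .
\end{equation}
As $M$ also embeds in $E'\oplus E''$, it is finite over $C'$ and its fibers over $D'$ are supported in $U$. The same holds for its quotient $R'/\fc$, which is a chart of $\overline R$.

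\emph{Step 2: the formal statement.} We claim that
\[
\widetilde R_U\longrightarrow\Bigl(\prod_{t\in D}\widehat E_t\Bigr)\underset{\prod_{t\in D}\widehat{\overline E}_t}{\times}\widetilde{\overline R}_U
\]
is bijective. Injectivity follows from \eqref{eqM} with $C'=\C$. For surjectivity, recall that a continuous linear map of linearly compact spaces has closed image. Hence $\widetilde R_U$ maps onto $\widetilde{\overline R}_U$. By the Chinese remainder theorem, the closure of $G$ in $\widetilde R_U$ maps onto $\prod_{t\in D}\widehat G_t$, and it maps to zero in $\widetilde{\overline R}_U$. The claim follows.

\emph{Step 3: holomorphy.} The map \eqref{eqFib} is continuous, and it is injective by Step 2. Let $(e,g)$ belong to its target, and let $f\in\widetilde R_U$ be the element given by Step 2. Take a chart $E'$ as in Step 1. The pullback of $e$ defines an element of $\Gamma(D'\times D,E'')=\Gamma(D',E'')$, and $g$ defines an element of $\Gamma(D',R'/\fc)$.

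This pair of sections depends continuously on $(e,g)$, and its Taylor expansions are the images of $f$. They lie in the completions of $M$, so the pair belongs to the closed subspace $\Gamma(D',M)$. Its image in $\Gamma(D',E')$ is the required section $f_{E'}$. Hence $f\in\F_k(U)$, and the inverse of \eqref{eqFib} is continuous.

\emph{Step 4: the consequences.} On a Stein open set, the sections of $E$ form a finite algebra over the holomorphic functions. The quotient seminorms from a finite free module are therefore submultiplicative up to constants. So $\Gamma(D,E)$ is an Arens--Michael algebra, and it satisfies the multilinear identities of $E$. The assertions on $\F_k(U)$ and $\F(U)$ follow by induction. If $U$ is Stein, then $D$ is Stein by \eqref{eqD}, and $\Gamma(D,E)\to\Gamma(D,\overline E)$ is onto. This gives \eqref{eqSES}.
\end{proof}

\begin{corollary}\label{corSheaf}
Let $U=\bigcup U_i$, where all the sets are convex and open. Suppose that any two points $\lambda\preceq\mu$ of $U$ lie in a common $U_i$. Then $\F$ satisfies the sheaf axiom for this cover.
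\end{corollary}

\begin{proof}
By \eqref{eqBetw} and \eqref{eqD}, the sets $D(E_k,U_i)$ cover $D(E_k,U)$. Their pairwise intersections are the sets $D(E_k,U_i\cap U_j)$. The sheaf axiom passes to the fibered products \eqref{eqFib} and to their limit.
\end{proof}

For instance, the open sets $U$ with the property that $\lambda\in U$ and $\lambda\preceq\mu$ imply $\mu\in U$ form a topology, by Lemma \ref{lemId}. On this topology $\F$ is a sheaf.

\subsection{The PI-envelope}

The \emph{PI-envelope} of $A$ is its completion with respect to all submultiplicative seminorms whose kernels are PI ideals \cite{ArPI}. It is thus the inverse limit of the Arens--Michael envelopes of the algebras $R_k$.

\begin{proposition}\label{propPI}
$\F_k(\X)$ is the Arens--Michael envelope of $R_k$, and $\F(\X)$ is the PI-envelope of $A$.
\end{proposition}

\begin{proof}
We use induction on $k$ and drop the index. Since $G$ is dense in $\Gamma(Y,G)$, \eqref{eqSES} shows that $R$ is dense in $\F_k(\X)$. Let $\tau$ be the topology induced on $R$, and let $\tau'$ be the topology given by all submultiplicative seminorms. We have $\tau\subseteq\tau'$ and must prove equality.

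Let $z_1,\dots,z_m$ generate $C$, and let $v_1,\dots,v_s$ generate $G$ both over $C$ and as a left ideal. Each $z_j$ acts on the $v_i$ by a matrix over $R$, and it commutes with left multiplication. So every submultiplicative seminorm $p$ satisfies $p(z^\alpha v_i)\leq c^{|\alpha|+1}$ for some $c$. Therefore the map from $\C[z]^s$ to the $p$-completion of $G$ extends continuously to $\cO(\C^m)^s$. The extension kills the closure of the module of relations, so it factors through $\Gamma(Y,G)$. Thus $\tau$ and $\tau'$ agree on $G$.

By induction, $O+G$ is a $\tau$-neighborhood of zero for every $\tau'$-neighborhood $O$. We finish with the usual three-space argument. Given $O$, choose a $\tau$-neighborhood $O_1$ with $(O_1-O_1)\cap G\subseteq O$. Then $O_1\cap((O\cap O_1)+G)$ is a $\tau$-neighborhood contained in $O+O$.
\end{proof}

\section{The localization property of $\F$}

From now on $A$ is of finite type.

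\subsection{Good algebras}

\begin{definition}
The algebra $A$ is \emph{good} if, for all finite-dimensional left modules $V,W$ and all $n\geq1$, each class in $\Ext^n_A(V,W)$ is killed by some embedding of $W$ into a finite-dimensional module.
\end{definition}

Equivalently, the Yoneda Ext groups of the category of finite-dimensional modules agree with $\Ext_A$.

\begin{lemma}\label{lemOrd}
Let $A$ be good. If $\Tor^A_n(S_\mu^*,S_\lambda)\neq0$ for some $n$, then $\lambda\preceq\mu$.
\end{lemma}

\begin{proof}
The dual space is $\Ext^n_A(S_\lambda,S_\mu)$, so the cases $n\leq1$ are clear. For $n\geq2$, kill a nonzero class by an embedding $S_\mu\subseteq W$. After dividing by a maximal submodule that meets $S_\mu$ trivially, we may assume that $W$ has socle $S_\mu$. The class comes from $\Ext^{n-1}_A(S_\lambda,W/S_\mu)$. By induction, $\lambda\preceq\nu$ for some $\nu\in\supp W$, and $\nu\preceq\mu$.
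\end{proof}

The next lemma makes goodness uniform in families.

\begin{lemma}\label{lemPro}
Let $A$ be good, and let $N$ be a family of right modules over $C$. Then $\{\Tor_n^A(N,I_k)\}_k$ is pro-zero for every $n\geq0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $N$ is finite-dimensional.} Put $W=N^*$. For large $k$ we have $NI_k=0$, and then $\Tor_n^A(N,I_k)$ is dual to the finite-dimensional space $\Ext_A^{n+1}(R_k,W)$. So it suffices to prove that $\varinjlim_k\Ext^n_A(R_k,W)=0$ for $n\geq1$.

Let $J$ be an injective object of the category of locally finite-dimensional left modules. For a finitely generated $A$-module $M$, the functor $\Ext^n_A(M,-)$ commutes with directed unions. Goodness and the injectivity of $J$ therefore give $\Ext^n_A(V,J)=0$ for finite-dimensional $V$ and $n\geq1$.

We claim that the same holds for every left family $M$ that is finitely generated over $A$. Use induction on the dimension of its support in $Y$. We may assume that $M$ is torsion-free over a domain $C$ of positive dimension. For $0\neq c\in C$, the induction hypothesis for $M/cM$ shows that $c$ acts injectively on $\Ext^n_A(M,J)$. But this module is a direct limit of finite-dimensional $C$-modules, so it is torsion. Hence it is zero.

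Applying the claim to the cells, we get $\Ext^n_A(R_k,J)=0$. Thus a resolution $W\to J^\bullet$ by such modules $J$ computes $\Ext_A(R_k,W)$. Finally, $\varinjlim_k\Hom_A(R_k,J^\bullet)=J^\bullet$, which is exact in positive degrees.

\emph{Step 2: general $N$.} Again use induction on the dimension of the support, and assume that $N$ is torsion-free over a domain $C$ of positive dimension. The $C$-modules $T_{n,k}=\Tor^A_n(N,I_k)$ are finite. Countably many proper subvarieties cannot cover $Y$. So there is a point $t$ at which $N$, all the $T_{n,k}$, and all cokernels of the connecting maps are free. At this point
\[
T_{n,k}/\fm_tT_{n,k}=\Tor_n^A(N/\fm_tN,I_k),
\]
because a complex of finite free modules in nonnegative degrees with free homology splits over a local ring.

Fix $n$ and $k$. By Step 1 there is a $k'$ such that $T_{n,k'}\to T_{n,k}$ vanishes on the fiber at $t$. Its cokernel then has the same rank as $T_{n,k}$, so its image is killed by some $c\neq0$. By induction there is a $k''$ such that
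\[
\Tor_n^A(N/cN,I_{k''})\to\Tor_n^A(N/cN,I_{k'})
\]
is zero. The long exact sequence shows that $T_{n,k''}$ maps into $cT_{n,k'}$, and hence to zero in $T_{n,k}$.
\end{proof}

\subsection{The insertion map}

Fix a convex Stein set $U$, and write $\F=\F(U)$ and $\F_k=\F_k(U)$. Choose a bimodule chain map $\Delta:P\to P\otimes_AP$ that lifts the identity of $A$. Together with the unit of $\F_k$, it defines the \emph{insertion map}
\[
\delta:[X,Z]\longrightarrow[X,\F_k,Z],
\]
which is natural in $X$, $Z$ and $k$. Denote its cone by $\Theta(X,Z;k)$.

\begin{lemma}\label{lemIns}
Let $A$ be good. Let $X=\Gamma(D',N')$ and $Z=\Gamma(D'',N'')$, where $N'$ is a right family, $N''$ is a left family, and $D'$, $D''$ are Stein open sets over which their fibers are supported in $U$. Then $\{H_n\Theta(X,Z;k)\}_k$ is pro-zero for every $n$.
\end{lemma}

\begin{proof}
Let $N'$ and $N''$ be families over $C'$ and $C''$. For an abstract $A$-bimodule $M$ put
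\[
L(M)=N'\otimes_AP\otimes_AM\otimes_AP\otimes_AN'',\qquad
\langle M\rangle=\cO(D'\times D'')\otimes_{C'\otimes C''}L(M).
\]
Both functors are exact in $M$, and $\cO(D'\times D'')$ is flat over $C'\otimes C''$. There is a first quadrant spectral sequence
\begin{equation}\label{eqSS}
\Tor^A_p\bigl(\Tor^A_q(N',M),N''\bigr)\Longrightarrow H_{p+q}L(M).
\end{equation}
The map $\delta$ factors as
\[
[X,Z]\longrightarrow\langle A\rangle\longrightarrow\langle R_k\rangle\longrightarrow[X,\F_k,Z].
\]
The first arrow is a homotopy equivalence, since $\Delta$ is one. The second is onto with kernel $\langle I_k\rangle$, whose homology is pro-zero by \eqref{eqSS} and Lemma \ref{lemPro}. It remains to show that the third is a quasi-isomorphism. By \eqref{eqSES} and induction on $k$, it suffices to do this for
\begin{equation}\label{eqCellq}
\langle G\rangle\longrightarrow[X,\Gamma(D,G),Z]=\Gamma(D'\times D\times D'',L(G)),
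\end{equation}
where $G=G_k$ and $D=D_k$.

Put $H=H_nL(G)$. This is a $C'\otimes C\otimes C''$-module. It is finite already over $C'\otimes C''$, by \eqref{eqSS} and because $G$ is finitely generated on the left. So on homology \eqref{eqCellq} is the restriction map
\[
\Gamma(D'\times Y\times D'',H)\longrightarrow\Gamma(D'\times D\times D'',H).
\]
We must show that $t\in D$ whenever $(t',t,t'')\in D'\times Y\times D''$ lies in the support of $H$.

At such a point the completion of $L(G)$ is not exact. This completion is the inverse limit of the complexes obtained by dividing $N'$, $G$, $N''$ by powers of the corresponding maximal ideals. One of these complexes is therefore not exact. Passing to composition factors, we find $\lambda',\lambda''\in U$, $\mu\in l(t)$ and $\nu\in r(t)$ such that
\[
[S_{\lambda'}^*,S_\mu]\otimes[S_\nu^*,S_{\lambda''}]
\]
is not exact. By Lemma \ref{lemOrd} and \eqref{eqBetw},
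\[
\lambda''\preceq\nu\preceq\mu\preceq\lambda' .
\]
Convexity gives $\mu,\nu\in U$, and $t\in D$ by \eqref{eqD}.
\end{proof}

Let $\cK^k$ be the cone of the multiplication map $\pi:[\F_k,\F_k]\to\F_k$.

\begin{proposition}\label{propK}
If $A$ is good, then $\{H_n\cK^k\}_k$ is pro-zero for every $n$.
\end{proposition}

\begin{proof}
The complex $\Theta(X,Z;k)$ is exact as a functor of the nuclear modules $X$ and $Z$. By \eqref{eqSES} and Lemma \ref{lemIns}, the sequence $\{H_n\Theta(\F_i,\F_i;k)\}_k$ is pro-zero for each fixed $i$. For $k\geq i$, the map $\Theta(\F_k,\F_k;k)\to\Theta(\F_i,\F_i;i)$ factors through $\Theta(\F_i,\F_i;k)$. Hence the diagonal sequence $\{H_n\Theta(\F_k,\F_k;k)\}_k$ is pro-zero as well.

The composite
\[
[\F_k,\F_k]\overset{\delta}{\longrightarrow}[\F_k,\F_k,\F_k]\overset{[\pi,1]}{\longrightarrow}[\F_k,\F_k]
\]
is induced by a bimodule endomorphism of $P$ that lifts the identity of $A$. So it is the identity on homology. Consequently $[\pi,1]$ is onto on homology, and its kernel there is the cokernel of $\delta$, which is pro-zero. The cone of $[\pi,1]$ is $[\cK^k,\F_k]$, so these complexes have pro-zero homology.

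Now $\cK^k$ is a complex of right $\F_k$-modules. There are chain maps
\[
\cK^k\longrightarrow[\cK^k,\F_k]\longrightarrow\cK^k .
\]
The first sends $u$ to $u\otimes1$ in the column belonging to $P_0$. The second is multiplication on that column and zero on the others. Their composite is the identity, and both are natural in $k$. Thus $\{H_n\cK^k\}_k$ is a retract of a pro-zero sequence.
\end{proof}

\subsection{The main result on localizations}

\begin{theorem}\label{thMain}
Let $A$ be an affine Noetherian algebra of finite type. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $A$ is good.
\item[(ii)] The map from $A$ to its PI-envelope is a localization.
\item[(iii)] The map from $A$ to its PI-envelope is an absolute localization.
\item[(iv)] The map $A\to\F(U)$ is a localization for every convex Stein set $U\subseteq\X$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iv). Up to a shift, the complex \eqref{eqAug} is $\varprojlim\cK^k$. The connecting maps are onto by \eqref{eqSES}. So the limit is exact by Proposition \ref{propK}.

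(i)$\Rightarrow$(iii). Take $U=\X$. We use Vogt's properties (DN) and $(\Omega)$, recalled in Subsection \ref{subSplit}. By Noether normalization, $G_k$ is finite and torsion-free over a polynomial ring in some number $d$ of variables. It is therefore both a quotient and a submodule of finite free modules. So $\Gamma(D_k,G_k)$ is both a quotient and a closed subspace of finite powers of $\cO(\C^d)$, and it has $(\Omega)$ and (DN).

By induction on $k$, the sequences \eqref{eqSES} split as sequences of Fr\'echet spaces, and each $\F_k$ has both properties. Hence the terms of $\cK^k$ have both properties, and the connecting maps split. Proposition \ref{propK} and Lemma \ref{lemA3} give a continuous contracting homotopy of \eqref{eqAug}.

Each of (iii) and (iv) implies (ii), by Proposition \ref{propPI}.

(ii)$\Rightarrow$(i). Let $\F=\F(\X)$, and let $\xi\in\Ext_A^n(V,W)$, where $n\geq1$ and $V$, $W$ are finite-dimensional. Regard $\xi$ as a functional on the finite-dimensional space
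\[
H_n(A,V\otimes W^*)=H_n(\F,V\otimes W^*).
\]
In the Hochschild complex of $\F$, the boundaries have finite codimension in the cycles, so they form a closed subspace. By the Hahn--Banach theorem, $\xi$ is the restriction of a continuous Hochschild cocycle of $\F$ with values in $\Hom(V,W)$. By continuity this cocycle factors through $\F_k$ for large $k$. Hence $\xi$ comes from $\Ext^n_{R_k}(V,W)$.

By Lemma \ref{lemA2} with $C=\C$, the injective hull of $W$ over $R_k$ is a union of finite-dimensional submodules. The class dies in the hull, and so it dies in one of these submodules.
\end{proof}

The last paragraph also shows that $A$ is good whenever
\begin{equation}\label{eqEss}
\begin{gathered}
\text{finitely generated essential extensions of}\\
\text{finite-dimensional $A$-modules are finite-dimensional.}
\end{gathered}
\end{equation}

\begin{corollary}\label{corPI}
The Arens--Michael envelope of every affine Noetherian PI-algebra $R$ is nuclear and is an absolute localization of $R$. Moreover, $R\to\F(U)$ is a localization for every convex Stein set $U$.
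\end{corollary}

\begin{proof}
By Lemma \ref{lemA1}, $R$ is of finite type, and by Lemma \ref{lemA2} it satisfies \eqref{eqEss}. Apply Theorems \ref{thDec} and \ref{thMain} and Proposition \ref{propPI}.
\end{proof}

\begin{corollary}\label{corList}
Conditions \textup{(i)--(iv)} hold for every affine Noetherian algebra of finite type that satisfies Jategaonkar's strong second layer condition. In particular, they hold for:
\begin{itemize}
\item[(a)] group algebras of polycyclic-by-finite groups;
\item[(b)] enveloping algebras of finite-dimensional solvable Lie algebras;
\item[(c)] quantum affine spaces with arbitrary parameters;
\item[(d)] quantum nilpotent algebras (CGL extensions), including generic quantum matrices and quantum Schubert cells;
\item[(e)] the quantized coordinate rings $\cO_q(G)$ of connected semisimple groups, for generic $q$.
\end{itemize}
\end{corollary}

\begin{proof}
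Under the strong second layer condition, a finitely generated module is killed by a product of primes in the link closure of its associated primes \cite[Chapter 12]{GW}. Two linked primes have a bimodule that is finitely generated and faithful on both sides. So if one of them has finite codimension, so does the other. This proves \eqref{eqEss}.

The condition holds in cases (a) and (b) by \cite[Appendix]{Jat}. In the other cases it follows from normal separation; see \cite[II.9]{BG} for (c) and (e), and \cite{GL} for (d). In all five cases $A^e$ is Noetherian. Indeed, it is a polycyclic-by-finite group algebra, an iterated Ore extension, or $\cO_q(G\times G)$.
\end{proof}

If $\mathfrak g$ is not solvable, then $U(\mathfrak g)$ is not good. A nonzero class in $H^3(\mathfrak s,\C)$, pulled back from the Levi quotient $\mathfrak s$, survives in every finite-dimensional module by Weyl's theorem. Thus for enveloping algebras the global part of Theorem \ref{thMain} recovers the solvability criterion of \cite{ArSol,ArFun} for the PI-envelope.

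\begin{remark}
Convexity is necessary if the localization property is to hold on all closed subspaces. A convex Stein set remains so for every PI quotient of $A$, and Corollary \ref{corPI} applies to that quotient. Conversely, suppose that a chain of nonsplit extensions $\lambda_0,\dots,\lambda_n$ starts and ends in $U$ but leaves $U$. Put $R=A/(\bigcap\lambda_i)^2$. The algebras $R$ and $\widetilde R_U$ are finite-dimensional with square-zero radical. The dimensions of their groups $\Ext^n(S_{\lambda_0},S_{\lambda_n})$ count paths of length $n$ in the two quivers, so they differ. Hence $R\to\widetilde R_U$ is not a localization.
\end{remark}

\subsection{The contractive quantum plane}\label{subQ}

Let $A=\C\langle x,y\rangle/(yx-qxy)$ with $0<|q|<1$. Then $\X$ is the union of the two coordinate axes. The preorder is generated by
\[
(\lambda,0)\preceq(q^{-1}\lambda,0),\qquad(0,\mu)\preceq(0,q\mu).
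\]
A nonempty $q$-open set $U=U_x\cup U_y$ of \cite{DLoc} is open, contains the origin and satisfies $qU\subseteq U$. It is therefore convex and Stein. Covers by $q$-open sets satisfy the hypothesis of Corollary \ref{corSheaf}.

The ideals $(xy)^d$ are cofinal among the PI ideals \cite{ArQ}. The layer $(xy)^d/(xy)^{d+1}$ consists of the three cells
\[
x^{d+1}\C[x]y^d,\qquad x^dy^{d+1}\C[y],\qquad\C x^dy^d .
\]
By \eqref{eqD}, their sets $D_k$ are $U_x$, $U_y$ and a point. Evaluation on the families $A/(y^n)$ over $\C[x]$ and $A/(x^n)$ over $\C[y]$ gives a continuous homomorphism
\[
\F(U)\longrightarrow\cO(U_x)[[y]]\underset{\C_q[[x,y]]}{\times}[[x]]\cO(U_y)=\F_q(U).
\]
The decomposition $\F_q(U)=\prod_d\cO(d)(U)$ of \cite{DLoc} has the same three pieces in each layer, and the homomorphism is the identity on them. So $\F(U)=\F_q(U)$. Thus the localization theorem for $\F_q$ in \cite{DLoc} is a case of Theorem \ref{thMain}, and the Runge assumption is not needed.

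\section{Applications to the joint spectra}\label{secSp}

In this section $A$ is a good affine Noetherian algebra of finite type, and $U$ is a convex Stein set. Our use of sheaves follows the method of Taylor and Putinar \cite{Tay2,EP}.

\subsection{Taylor spectrum}

The \emph{Taylor spectra} of a left Banach module $X$ and a right Banach module $X'$ are
\begin{align*}
\sigma(X)&=\{\lambda\in\X:[S_\lambda^*,X]\text{ is not exact}\},\\
\sigma(X')&=\{\lambda\in\X:[X',S_\lambda]\text{ is not exact}\}.
\end{align*}

\begin{lemma}\label{lemLoc}
Let $G$ be a cell, and suppose that $r(t)\cap\sigma(X)=\varnothing$. For each $n$, every point near $t$ has a base of Stein neighborhoods $\Omega$ such that $[\Gamma(\Omega,G),X]$ is exact in degrees $\leq n$. The symmetric statement holds if $l(t)\cap\sigma(X')=\varnothing$.
\end{lemma}

\begin{proof}
Write $C$ as a quotient of $C_0=\C[z_1,\dots,z_m]$. Choose a resolution $Q\to G$ by free right $C_0\otimes A$-modules of finite rank. Let $\Omega=\Omega_0\cap Y$, where $\Omega_0\subseteq\C^m$ is a polydisk. By nuclearity, $\cO(\Omega_0,X)$ is flat over $C_0$ and
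\[
\Gamma(\Omega,G)\ptn X=G\otimes_{C_0}\cO(\Omega_0,X).
\]
It follows that $[\Gamma(\Omega,G),X]$ computes $\Tor^{C_0\otimes A}(G,\cO(\Omega_0,X))$. These groups are also computed by $Q\otimes_{C_0\otimes A}\cO(\Omega_0,X)$.

The latter is the complex of holomorphic sections of a Banach complex with polynomial differentials. Its value at $t$ is $(Q/\fm_tQ)\otimes_AX$. Here $Q/\fm_tQ$ is a complex of free $A$-modules, and its homology $\Tor^{C_0}(G,C_0/\fm_t)$ consists of finite-dimensional modules supported in $r(t)$. So the value at $t$ is exact, and Lemma \ref{lemA4} applies.
\end{proof}

For a Fr\'echet space $B$, the sheaf $\Omega\mapsto\Gamma(\Omega,G)\ptn B$ is acyclic on Stein open sets \cite[Chapter 4]{EP}. So if $\mathcal M$ is a complex of such sheaves, with homology sheaves $\mathcal H_q$, and $D$ is Stein, there is a spectral sequence
\begin{equation}\label{eqHyp}
H^p(D,\mathcal H_q)\Longrightarrow H_{q-p}(\mathcal M(D)).
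\end{equation}
It converges because $D$ has finite cohomological dimension.

\begin{theorem}\label{thTrans}
For every left Banach $A$-module $X$, all the groups $\Tor_n^A(\F(U),X)$ vanish if and only if $U\cap\sigma(X)=\varnothing$.
\end{theorem}

\begin{proof}
Suppose that $U\cap\sigma(X)=\varnothing$. By Lemma \ref{lemLoc} and \eqref{eqHyp}, all the complexes $[\Gamma(D_k,G_k),X]$ are exact. By \eqref{eqSES} and passage to the limit, so is $[\F(U),X]$.

Conversely, let $[\F(U),X]$ be exact and let $\lambda\in U$. Then $[S_\lambda^*,\F(U),X]$ is exact. By (L1) and nuclearity, it is quasi-isomorphic to $[S_\lambda^*,X]$.
\end{proof}

\subsection{Functional calculus}

\begin{definition}
For a left Banach module $X$ with dual right module $X^*$, put
\[
\spec(X)=\{\nu\in\X:\ \lambda\preceq\nu\preceq\mu\ \text{ for some }\lambda\in\sigma(X),\ \mu\in\sigma(X^*)\}.
\]
\end{definition}

For a polynomial algebra this is the Taylor spectrum, because $\preceq$ is equality and the Koszul complex is self-dual. Below, a multilinear form is \emph{balanced} if elements of $A$ can be moved between adjacent arguments.

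\begin{lemma}\label{lemForm}
Let $X'$ and $X$ be right and left Banach $\F(\X)$-modules. Suppose that $\nu\in U$ whenever $\lambda\preceq\nu\preceq\mu$ with $\lambda\in\sigma(X)$ and $\mu\in\sigma(X')$. Then every continuous balanced form on $X'\times X$ equals $\tau(\,\cdot\,,1,\,\cdot\,)$ for a unique continuous balanced form $\tau$ on $X'\times\F(U)\times X$.
\end{lemma}

\begin{proof}
Tensoring with a Banach space need not preserve exactness, so we first resolve the modules. A Fr\'echet space $Z$ with seminorms $p_n$ is a quotient of the K\"othe space
\[
\ell(Z)=\Bigl\{(c_z)_{z\in Z\setminus0}:\ \sum|c_z|\,p_n(z)<\infty\text{ for all }n\Bigr\}.
\]
The functor $\ell(Z)\ptn-$ forms weighted absolutely summable families. It is left exact and preserves surjections, so it is exact. Hence there are exact resolutions $\widetilde X'\to X'$ and $\widetilde X\to X$ by free modules built from $\F(\X)$ and spaces $\ell(Z)$. Tensoring with any term of these resolutions is exact.

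We claim that
\begin{equation}\label{eqRes}
[\widetilde X',\F(\X),\widetilde X]\longrightarrow[\widetilde X',\F(U),\widetilde X]
\end{equation}
is a quasi-isomorphism. By \eqref{eqSES} and passage to the limit, it suffices to show that $\mathcal M(Y)\to\mathcal M(D)$ is one, where $G=G_k$, $D=D_k$ and
\[
\mathcal M(\Omega)=[\widetilde X',\Gamma(\Omega,G),\widetilde X].
\]

Let $t\notin D$. By the hypothesis and \eqref{eqBetw}, either $r(t)$ misses $\sigma(X)$ or $l(t)$ misses $\sigma(X')$. By symmetry, assume the former, and take $\Omega$ as in Lemma \ref{lemLoc}. By nuclearity, $[\Gamma(\Omega,G),\widetilde X]$ is exact in degrees $\leq n$. This remains true after tensoring with the terms of $\widetilde X'$, so $\mathcal M(\Omega)$ is exact in degrees $\leq n$. Thus each homology sheaf of $\mathcal M$ vanishes near $t$. It is therefore supported on a closed subset of $Y$ contained in $D$, and it has the same cohomology on $Y$ and on $D$. The claim follows from \eqref{eqHyp}.

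By the open mapping theorem, \eqref{eqRes} induces a bijection between the continuous functionals in degree zero that vanish on boundaries. These functionals are the continuous balanced forms on $X'\times\F(\X)\times X$ and on $X'\times\F(U)\times X$, respectively. So it remains to treat $U=\X$. In that case a form $\beta$ on $X'\times X$ extends to $\beta(\xi',f\xi)$, and the extension is unique because $A$ has dense image in $\F(\X)$.
\end{proof}

\begin{theorem}\label{thCalc}
Let $X$ be a left Banach $A$-module. The action of $A$ extends to a continuous homomorphism $\F(U)\to\cL(X)$ if and only if the image of $A$ in $\cL(X)$ is a PI-algebra and $\spec(X)\subseteq U$. The extension is unique.
\end{theorem}

\begin{proof}
Uniqueness follows from (L2).

Suppose that the two conditions hold. Then $X$ is an $\F(\X)$-module by Proposition \ref{propPI}. Apply Lemma \ref{lemForm} to the pairing of $X^*$ with $X$. We obtain a continuous balanced map $b:\F(U)\times X\to X^{**}$ that is $A$-linear on the left and satisfies $b(1,\xi)=\xi$.

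Put $X'=(X^{**}/X)^*$. A Banach complex is exact if and only if its dual is, so $\sigma(X^{***})=\sigma(X^*)$. The exact sequence
\[
0\to X'\to X^{***}\to X^*\to0
\]
then gives $\sigma(X')\subseteq\sigma(X^*)$. The balanced form $\langle\xi',b(f,\xi)\rangle$ on $X'\times\F(U)\times X$ vanishes at $f=1$, so it is zero by Lemma \ref{lemForm}. Hence $b$ takes values in $X$. It defines a continuous unital $A$-bimodule map $\F(U)\to\cL(X)$, which is multiplicative by (L2).

Conversely, let the action extend. By continuity it factors through some PI-algebra $\F_k(U)$. Let $\lambda\in\sigma(X)$. By (L1), the complex $[S_\lambda^*,\F(U),X]$ is not exact. By nuclearity, neither is $[S_\lambda^*,\F(U)]$. So for some $k$ the complex
\[
[S_\lambda^*,\Gamma(D_k,G_k)]=\Gamma(D_k,S_\lambda^*\otimes_AP\otimes_AG_k)
\]
is not exact. Completing at a point of $D_k$, as in the proof of Lemma \ref{lemIns}, we find $\lambda_0\in U$ with $\Tor^A(S_\lambda^*,S_{\lambda_0})\neq0$. Thus $\lambda_0\preceq\lambda$ by Lemma \ref{lemOrd}. In the same way, each $\mu\in\sigma(X^*)$ satisfies $\mu\preceq\mu_0$ for some $\mu_0\in U$. By convexity, $\spec(X)\subseteq U$.
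\end{proof}

\begin{corollary}
The algebraically irreducible Banach representations of $\F(U)$ are exactly the modules $S_\lambda$ with $\lambda\in U$.
\end{corollary}

\begin{proof}
Such a representation $V$ factors through a PI-algebra, so it is finite-dimensional by the theorems of Kaplansky and Gelfand--Mazur. As an $A$-module, $V$ has its top in $\sigma(V)$ and its socle in $\sigma(V^*)$. Hence $\supp V\subseteq\spec(V)\subseteq U$. By uniqueness, $\F(U)$ acts through $\widetilde A_U$, and so its image is that of $A$. Thus $V$ is a simple $A$-module. The converse is clear.
\end{proof}

\textbf{Example.} For the quantum plane of Subsection \ref{subQ}, let $X$ be the character $(\lambda,0)$ with $\lambda\neq0$. On the $x$-axis we have
\[
\sigma(X)=\{\lambda,q^{-1}\lambda\},\qquad\sigma(X^*)=\{\lambda,q\lambda\},\qquad\spec(X)=\{\lambda\}.
\]
A small disk about $\lambda$ is convex and Stein. The module $X$ has a calculus over this disk, although the disk contains neither Taylor spectrum. So Theorem \ref{thCalc} would be false with either of them in place of $\spec(X)$.

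\textbf{Concluding remark.} For a base algebra that is not PI, our results concern the PI-envelope and make no assertion about the Arens--Michael envelope. We have proved absoluteness only for $U=\X$, and the functional calculus only over convex Stein sets.

\section{Appendix: Finiteness and splitting lemmas}

\subsection{Noetherian PI-algebras}

The first lemma is known and, to our knowledge, goes back to L.~Small. The second is a relative form of results of Jategaonkar and of Ginn and Moss \cite{Jat,GM}. We include the proofs.

\begin{lemma}\label{lemA1}
If $R$ is an affine Noetherian PI-algebra and $B$ is a left Noetherian algebra, then $R\otimes B$ is left Noetherian.
\end{lemma}

\begin{proof}
By Noetherian induction, assume the statement for all proper quotients of $R$. If $IJ=0$ for nonzero ideals $I$ and $J$, then $J\otimes B$ and $(R/J)\otimes B$ are Noetherian modules, and we are done. So let $R$ be prime, and take $T$ and $\fc$ from \eqref{eqTr}. For a nonzero central $c\in\fc$ we have $T\cong Tc\subseteq R$, so $T$ is a finite left $R$-module. The ring $T\otimes B$ is finite over $C\otimes B$, so it is left Noetherian.

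Let $L$ be a left ideal of $R\otimes B$. The left ideals $\fc L\subseteq TL$ of $T\otimes B$ are finitely generated over $R\otimes B$. Their quotient is a module over $(R/\fc)\otimes B$, so it is Noetherian. Since $\fc L\subseteq L\subseteq TL$, the ideal $L$ is finitely generated.
\end{proof}

\begin{lemma}\label{lemA2}
Let $B$ be a Noetherian PI-algebra over an affine commutative algebra $C$. If a finitely generated left $B$-module $M$ has an essential submodule that is finite over $C$, then $M$ is finite over $C$.
\end{lemma}

\begin{proof}
We may assume that $M$ is faithful. A Noetherian PI ring is fully bounded, so $B$ embeds in some $M^m$ by Cauchon's theorem \cite[Chapter 9]{GW}. Hence the largest $C$-finite left ideal $J$ of $B$ is essential. It is a two-sided ideal. Its right annihilator $\mathfrak z$ lies in the left singular ideal, which is nilpotent \cite[2.3.4]{MR}. The algebra $B/\mathfrak z$ embeds in $(\End_CJ)^{op}$, so it is finite over $C$. The finitely many modules $\mathfrak z^i/\mathfrak z^{i+1}$ are finitely generated over $B/\mathfrak z$. Thus $B$ and $M$ are finite over $C$.
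\end{proof}

\subsection{Splitting of inverse limits}\label{subSplit}

We recall the following facts on nuclear Fr\'echet spaces \cite[\S\S29--31]{MV}. Property (DN) passes to closed subspaces and implies the existence of a continuous norm. Property $(\Omega)$ passes to quotients. The spaces with both properties are the complemented subspaces of $s$. They include $\cO(\C^d)$ and are stable under finite sums and $\ptn$. By the Vogt--Wagner theorem, a short exact sequence splits if its kernel has $(\Omega)$ and its quotient has (DN). The next lemma is in the spirit of the splitting theory of \cite{DV}.

\begin{lemma}\label{lemA3}
Let $\{\cK^k\}$ be an inverse sequence of chain complexes in nonnegative degrees, whose terms are nuclear Fr\'echet spaces with \textup{(DN)} and $(\Omega)$. Suppose that the connecting maps are split surjections in each degree and that the homology is pro-zero. Then $\cK=\varprojlim\cK^k$ has a continuous linear contracting homotopy.
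\end{lemma}

\begin{proof}
Write $Z^k_n$ for the cycles and $\rho$ for the connecting maps. Given $n$ and $k$, choose $k''\geq k'\geq k$ such that $H_{n+1}\cK^{k'}\to H_{n+1}\cK^k$ and $H_n\cK^{k''}\to H_n\cK^{k'}$ vanish. Let $L$ be nuclear with (DN), and let $u:L\to Z_n^{k''}$ be continuous and linear. The space
\[
L'=\{(v,w)\in L\times\cK^{k'}_{n+1}:\rho u(v)=dw\}
\]
is an extension of $L$ by $Z^{k'}_{n+1}$. By the closed graph theorem, $\rho:Z^{k'}_{n+1}\to\cK^k_{n+1}$ factors as $d\psi$ with a continuous map $\psi$ into $Q=\cK^k_{n+2}/Z^k_{n+2}$. The space $Q$ has $(\Omega)$. So the pushout of the extension along $\psi$ splits, and $\psi$ extends to $L'$. The map
\[
(v,w)\longmapsto\rho w-d\psi(v,w)
\]
vanishes on $Z^{k'}_{n+1}$. It therefore defines a continuous map $h:L\to\cK^k_{n+1}$ with $dh=\rho u$.

Now take $u:\cK_m\to Z^{k''}_n$. Its target has a continuous norm, so $u$ factors through some $\cK^j_m$, and the preceding argument applies. Hence the complexes $\cL(\cK_m,\cK^k)$ of continuous linear maps have pro-zero homology. Their connecting maps are onto, so $\cL(\cK_m,\cK)$ is exact for every $m$. We can therefore solve $dh_m=1-h_{m-1}d$ successively for continuous maps $h_m:\cK_m\to\cK_{m+1}$.
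\end{proof}

\subsection{Parametrized Banach complexes}

The last lemma is due to Taylor \cite[\S2]{Tay0}; see also \cite[Chapter 2]{EP}.

\begin{lemma}\label{lemA4}
Let $(B_\bullet,d(z))$ be a Banach complex in nonnegative degrees that depends polynomially on $z\in\C^m$ and is exact at $z=t$. For each $n$ and each $t'$ close enough to $t$, the complex $\cO(\Omega_0,B_\bullet)$ is exact in degrees $\leq n$ for all small polydisks $\Omega_0$ of equal radii centered at $t'$.
\end{lemma}

\begin{proof}
Exactness of a Banach complex in finitely many degrees is stable under small perturbations \cite[\S2]{Tay0}. So we may assume that $t'=0$ and that $d(0)$ is exact in degrees $\leq n$. In these degrees each $d(0)$-cycle $v$ has a preimage of norm at most $c\|v\|$.

Write $d(z)=\sum d_\beta z^\beta$, and let $\sum v_\alpha z^\alpha$ be a holomorphic cycle. Solve
\[
d_0w_\alpha=v_\alpha-\sum_{\beta\neq0}d_\beta w_{\alpha-\beta}
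\]
with this norm bound, by induction on $|\alpha|$. This is possible because the right side is a lowest-order coefficient of a cycle, and so is a $d_0$-cycle. If $c\sum_{\beta\neq0}\|d_\beta\|\varrho^{|\beta|}\leq1/2$, then
\[
\sum\|w_\alpha\|\varrho^{|\alpha|}\leq2c\sum\|v_\alpha\|\varrho^{|\alpha|}.
\]
So $\sum w_\alpha z^\alpha$ is a holomorphic preimage on every sufficiently small polydisk.
\end{proof}

\end{document}
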